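\documentclass[amsmath,amssymb]{revtex4}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The probability of rogue waves in a dense gas of solitons and breathers:\\ an exact law for the mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the wave field in a thermal gas of solitons and breathers is obtained in closed form for the focusing modified Korteweg--de Vries (mKdV) equation. The known rule that soliton heights add up at the point of optimal focusing is the extreme case of an identity valid at every point of every multi-soliton and multi-breather solution. In the variables of this identity the Gibbs measure factorizes. We prove that in the thermodynamic limit the field has exactly the one-point law of a linear sum of independent solitons. This holds at any density, for any proportion of the two polarities, and at every time. The probability of exceeding a given level is a single explicit integral, whose tail is found together with its constant. Collisions of all multiplicities are included, and no expansion in the density is made.
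\end{abstract}

\maketitle

\emph{Introduction.---}
Waves much higher than their surroundings are observed in the sea and in optical fibers, and the main practical question is how often they occur \cite{KP}. In integrable models a strongly nonlinear random field may be regarded as a gas of solitons. The kinetic equation for such a gas \cite{Zakharov,El} describes the transport of its spectrum, but it does not give the distribution of the field itself.

In the mKdV equation that distribution depends on the soliton polarities, and abnormally high waves were seen in simulations of a bipolar gas \cite{Shurgalina}. Slunyaev and Pelinovsky \cite{SP} identified the mechanism. When solitons of alternating polarity, or suitably phased breathers, collide at one point, the height of the wave equals the sum of the partial heights. They also noted that there was no statistical theory for such collisions, which cannot be reduced to pairs. The deterministic result has since been extended to the Gardner equation \cite{Slunyaev}, to finite-gap solutions, for which the sum is a sharp bound \cite{Wright}, and, for two solitons, to the crest-to-trough height \cite{Anco}. Random amplitudes were treated for the nonlinear Schr\"odinger (NLS) equation, with the collision still synchronized by design \cite{Girotti}.

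Less is known when nothing is synchronized. Statistical moments have been estimated from two-soliton collisions \cite{Pairs}. The thermodynamics of the KdV gas was developed in \cite{Bonnemain}, and the kurtosis of NLS gases was found in \cite{Kurtosis}. Closest to our aim is the formula of Congy and El \cite{CE} for the intensity distribution in a non-propagating NLS gas. It comes from an ansatz calibrated on the soliton condensate and is supported by simulations. To our knowledge no distribution has been derived for a dense bipolar mKdV gas.

Here this problem is solved for the gas in thermal equilibrium. The summation rule of \cite{SP} concerns one point of one specially prepared solution. We replace it by the probability of every wave height, with solitons and breathers meeting at random and in any number.

\emph{Superposition of solitons and breathers at an arbitrary point.}
We consider the equation
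\begin{equation}\label{mkdv}
u_t+6u^2u_x+u_{xxx}=0 .
\end{equation}
A solution made of solitons and breathers is specified by an unordered set of $N$ pairs $(\lambda_j,\gamma_j)$ closed under complex conjugation. The $\lambda_j$ are distinct, $\mathrm{Re}\,\lambda_j>0$, and $\gamma_j\ne0$. Put
\[
\mathcal C(\lambda,\gamma)_{jk}=\frac{2\lambda_j\gamma_j}{\lambda_j+\lambda_k},\qquad
\Lambda=\diag(\lambda_j),\qquad X=\mathcal C(\lambda,\gamma),\qquad X(x,t)=e^{-x\Lambda+t\Lambda^3}X .
\]
The classical formula \cite{Hirota,Wadati} reads
\begin{equation}\label{sol}
u=i\partial_x\ln\frac{\det[1+iX(x,t)]}{\det[1-iX(x,t)]}
=2\tr\frac{\Lambda X(x,t)}{1+X(x,t)^2},
\end{equation}
where the fraction under the trace means $\Lambda X(1+X^2)^{-1}$. A real pair gives the soliton $\mathrm{sgn}(\gamma)\,\lambda\sech[\lambda(x-x_0)-\lambda^3t]$, where $|\gamma|=e^{\lambda x_0}$. Two conjugate pairs give a breather of peak height $2\,\mathrm{Re}\,\lambda$. The sum of all partial heights is therefore
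\[
A=\sum_j\lambda_j=\frac12\int u^2\,dx ,
\]
the last equality being the standard trace formula. If there are $n_\pm$ solitons of polarity $\pm$ and $n_b$ breathers, we write $N_\pm=n_\pm+n_b$, so that $N=N_++N_-$.

The natural phase volume is the Liouville measure
\begin{equation}\label{Omega}
d\Omega=\Big|\bigwedge_j d\ln\lambda_j\wedge d\ln\gamma_j\Big| .
\end{equation}
It has a factor $d\lambda\,dx_0$ for each soliton and a factor $4\,d\ln|\lambda|\;d\arg\lambda\;d\ln|\gamma|\;d\arg\gamma$ for each breather. Shifts in $x$ and $t$ translate $\ln\gamma_j$ at fixed $\lambda_j$, so they preserve $d\Omega$.

Two statements about (\ref{sol}) are needed. In substance they are the soliton--particle correspondence and the self-duality of the Ruijsenaars--Schneider system \cite{RS,Ruijsenaars,BB}. The same coordinates appear in the spectral theory of Hankel operators \cite{Ober,MPT}. We claim no novelty for these two statements and give short proofs in the form required later.

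1. At every point $(x,t)$ the eigenvalues of $X(x,t)$ are real and nonzero. Write them as $s_j=\epsilon_je^{q_j}$ with $\epsilon_j=\pm1$. Exactly $N_+$ of the signs are positive, and there are numbers $p_j\ge0$ such that
\begin{equation}\label{super}
u(x,t)=\sum_{j=1}^N\epsilon_j\,p_j\sech q_j,\qquad \sum_{j=1}^Np_j=A .
\end{equation}

2. Fix $N_\pm$ and take $x=t=0$. Up to sets of measure zero, the map $\{(\lambda_j,\gamma_j)\}\mapsto\{(\epsilon_j,q_j,p_j)\}$ is a bijection onto all configurations with $q_j\in\mathbb R$, $p_j>0$ and $N_\pm$ signs $\pm$. Moreover,
\begin{equation}\label{volume}
d\Omega=\prod_j\frac{dq_j\,dp_j}{p_j},\qquad \prod_j\lambda_j=e^{-U}\prod_jp_j,
\end{equation}
where
\[
U=\sum_{j<k}\epsilon_j\epsilon_k\,G(q_j-q_k),\qquad G(q)=2\ln\coth\frac{|q|}2 .
\]
In a suitable basis $X=\diag(s_j)$ and $\Lambda$ is the matrix
\begin{equation}\label{L}
L_{jk}=\frac{\sqrt{p_jp_k}}{\cosh\frac{q_j-q_k}2}\quad(\epsilon_j=\epsilon_k),\qquad
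L_{jk}=\frac{\sqrt{p_jp_k}}{\sinh\frac{q_j-q_k}2}\quad(\epsilon_j\ne\epsilon_k).
\end{equation}

By (\ref{super}), $|u|\le A$ everywhere. Equality holds exactly when all nonzero $p_j$ sit at $q_j=0$ with a common sign. This is what happens at the focusing point of \cite{SP}.

To prove statement 1 it suffices to take $x=t=0$. Let $H$ be the integral operator on $L^2(0,\infty)$ with the real symmetric kernel $\sum_j2\lambda_j\gamma_je^{-\lambda_j(\zeta+\zeta')}$. On the span of the functions $e^{-\lambda_j\zeta}$, the operator $H$ has the matrix $X$, and $-d/d\zeta$ has the matrix $\Lambda$. Cauchy's determinant gives $\det X\ne0$. Hence the $s_j$ are real and nonzero, and the span has an orthonormal basis of real eigenfunctions $f_j$. In that basis the diagonal entries of $\Lambda$ are
\[
p_j=-\int_0^\infty f_jf_j'\,d\zeta=\tfrac12f_j(0)^2\ge0 .
\]
Evaluating the trace (\ref{sol}) and $\tr\Lambda$ in this basis gives (\ref{super}). The quadratic form of $H$ is $\sum_j2\lambda_j\gamma_j(\int fe^{-\lambda_j\zeta}d\zeta)^2$. Each soliton contributes one square with the sign of $\gamma_j$, and each breather contributes one square of each sign. This gives the number of positive $s_j$.

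For statement 2, allow complex data for a moment. The matrix $\Lambda X+X\Lambda$ has rank one. If the $s_j^2$ are distinct, then in an eigenbasis of $X$ we have $\Lambda_{jk}=b_jc_k/(s_j+s_k)$. No $b_j$ or $c_k$ vanishes, because $\Lambda$ is invertible. After rescaling the basis vectors, $\Lambda=\mathcal C(s,p)$ with $p_j=\Lambda_{jj}\ne0$. The two matrices have thus exchanged roles, and the map $(\lambda,\gamma)\mapsto(s,p)$ is its own inverse. Cauchy's determinant for $\mathcal C(s,p)$ is the second formula in (\ref{volume}). Conjugation by $\diag\sqrt{p_j|s_j|}$ gives (\ref{L}).

Conversely, take any configuration with $p_j>0$ and distinct $q_j$. The entries of $L$ that link opposite signs form an antisymmetric matrix. The remaining two blocks are positive definite, since $\sech$ has a positive Fourier transform. So the eigenvalues of $L$ have positive real parts. When they are simple, the real matrices $L$ and $\diag(s_j)$ yield admissible data $(\lambda,\gamma)$.

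It remains to discard the degenerate cases and to find the Jacobian. The sum of the principal $n\times n$ minors of $X$ is
\[
e_n=\sum_{|I|=n}\ \prod_{j\in I}\gamma_j\prod_{j<k\in I}\Big(\frac{\lambda_j-\lambda_k}{\lambda_j+\lambda_k}\Big)^2 .
\]
For $|\gamma_1|\gg\dots\gg|\gamma_N|$ the term $I=\{1,\dots,n\}$ dominates. Then the $|s_j|$ are distinct, and the matrix $\partial\ln e_n/\partial\ln\gamma_k$ is close to a triangular matrix with unit diagonal. Thus neither the discriminant of $X^2$ nor $\det(\partial s/\partial\gamma)$ vanishes identically. By symmetry, neither does the discriminant of $\mathcal C(s,p)$. By analyticity the degenerate cases have measure zero.

Let $P_k$ and $Q_j$ be the eigenprojections of $\Lambda$ and $X$, and put $T_{jk}=\tr(Q_jP_k)$. Multiplying $\gamma_k$ by $e^\tau$ replaces $X$ by $e^{\tau P_k}X$. Multiplying $p_j$ by $e^\tau$ replaces $\Lambda$ by $e^{\tau Q_j}\Lambda$. First-order perturbation theory gives
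\[
\frac{\partial\ln s_j}{\partial\ln\gamma_k}\bigg|_{\lambda}=T_{jk}=\frac{\partial\ln\lambda_k}{\partial\ln p_j}\bigg|_{s}.
\]
Hence the form $\bigwedge d\ln\lambda\wedge\bigwedge d\ln s$ equals $\det T\,\bigwedge d\ln\lambda\wedge\bigwedge d\ln\gamma$, and it also equals $\det T\,\bigwedge d\ln p\wedge\bigwedge d\ln s$. Since $\det T\not\equiv0$, the last two volume forms coincide. Restricting them to real solutions proves (\ref{volume}).

\emph{Rogue waves in the thermal gas.}
The gas is described by the Gibbs weight $e^{-\beta A}d\Omega$ with fixed $N_\pm$ and with $\beta>0$ conjugate to the conserved energy $A$. The numbers of solitons and breathers are free to vary, subject to $n_\pm+n_b=N_\pm$. To normalize the weight we need a container and a regulator for vanishingly small solitons:
\begin{equation}\label{mu}
d\mu\propto\prod_j|\lambda_j|^\alpha\,\exp\Big[-\beta A-\sum_jW(q_j)\Big]d\Omega,\qquad
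W(q)=\frac{\max(|q|-R,0)}{\ell}.
\end{equation}
Here $\alpha>0$ is small and the $q_j$ are taken at $x=t=0$. For a lone soliton $q=\lambda x_0$, so $W$ keeps it within a distance of about $R/\lambda$. A container acting on dual variables is also used for the Calogero fluid \cite{Spohn}. By (\ref{volume}),
\begin{equation}\label{factor}
d\mu\propto\prod_jp_j^{\alpha-1}e^{-\beta p_j}dp_j\ \times\ e^{-\alpha U}\prod_je^{-W(q_j)}dq_j .
\end{equation}
\emph{The weights $p_j$ in (\ref{super}) are thus independent gamma variables, independent also of the $q_j$.} This is exact for every $N$.

The random solution is defined in two steps. First draw the data from $\mu$ conditioned on $\|L\|\le K$, where $\|\cdot\|$ is the operator norm. This cutoff implies $|\lambda_j|\le K$ and excludes arbitrarily fast breathers. Then place the container at random: multiply all $\gamma_j$ by $e^{-y}$, with $y$ uniform on $[-R,R]$ and independent of the data. This replaces $q_j$ by $q_j-y$, leaves $p_j$ unchanged, and commutes with shifts in $x$ and $t$. Every sample is a smooth global solution of (\ref{mkdv}).

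The container and both regulators are removed in the thermodynamic limit
\begin{equation}\label{limit}
R\to\infty,\quad \frac{\alpha N_\pm}{2R}\to\rho_\pm,\quad \alpha\to0,\quad \frac{\ell}{R}\to0,\quad K\alpha^2\to\infty,\quad \frac{K^3}{\alpha\ell}\to0 .
\end{equation}
For example, one may take $\alpha=R^{-1/20}$, $K=R^{1/8}$ and $\ell=R^{1/2}$. The numbers $\rho_\pm\ge0$ are arbitrary, provided $\rho=\rho_++\rho_->0$. The next two statements are the result of this paper.

3. In the limit (\ref{limit}), for every $x$ and $t$, the distribution of $u(x,t)$ converges weakly to a law $\nu$ that does not depend on $x$ or $t$. For $|\mathrm{Re}\,z|<\beta$ its moment generating function is
\begin{equation}\label{M}
M(z)=\exp\Big[\pi(\rho_+-\rho_-)\arcsin\frac z\beta+(\rho_++\rho_-)\arcsin^2\frac z\beta\Big].
\end{equation}
The point $(x,t)$ may vary with $R$, as long as $K|x|+K^3|t|=o(\alpha\ell)$. The law $\nu$ is also that of the \emph{linear} sum
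\begin{equation}\label{free}
\sum_k\epsilon_k\,a_k\sech(a_kx_k),
\end{equation}
where the pairs $(a_k,x_k)$ with $\epsilon_k=\pm1$ form independent Poisson processes of intensities $\rho_\pm e^{-\beta a}\,da\,dx$ on $(0,\infty)\times\mathbb R$.

4. For every $h\ge0$,
\begin{equation}\label{exceed}
\nu(u>h)=\frac{e^{\pi^2(3\rho_+-\rho_-)/4}}{\pi}\int_0^\infty e^{-\beta h\cosh\tau-\rho\tau^2}\,\tanh\tau\,\sin(2\pi\rho_+\tau)\,d\tau .
\end{equation}
If $\rho_+>0$, then as $h\to\infty$
\begin{equation}\label{tail}
\nu(u>h)\sim\sqrt{2\pi}\,\rho_+\,e^{\pi^2(3\rho_+-\rho_-)/4}\,(\beta h)^{-3/2}e^{-\beta h}.
\end{equation}
The formulas for troughs, $u<-h$, follow by exchanging $\rho_+$ and $\rho_-$.

In the sum (\ref{free}) there are $\rho/\beta$ pulses per unit length, of typical width $\beta$. So $\rho$ measures their overlap, and $\rho\gtrsim1$ is the dense regime. We do not assert that $\rho/\beta$ counts the true solitons of the interacting gas. The parameters can be read off from the field, since (\ref{M}) gives
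\[
\text{mean}=\frac{\pi(\rho_+-\rho_-)}\beta,\quad
\text{variance}=\frac{2\rho}{\beta^2},\quad
\text{skewness}=\frac{\pi(\rho_+-\rho_-)}{(2\rho)^{3/2}},\quad
\text{kurtosis}=3+\frac2\rho .
\]
The standardized law tends to a Gaussian as $\rho\to\infty$, but at every finite density the tail is exponential.

The exponent in (\ref{tail}) is the Gibbs cost of the smallest total height, $A=h$, that can produce a wave of height $h$. It is already present for isolated solitons. The collective effect is the factor $e^{\pi^2(3\rho_+-\rho_-)/4}$, which is absent at first order in the density. For equal shares of the two polarities it equals $e^{\pi^2\rho/4}$, so no truncated expansion in $\rho$ reproduces it. For $\rho_-=0$, differentiating (\ref{exceed}) in $h$ gives the integral known from the Hartman--Watson law in the theory of Brownian motion \cite{MY}.

\emph{Derivation of the limit law.}
The measure $\mu$ is not invariant, because the container is not conserved. We show that cutoff and evolution together raise probabilities by at most a factor $e^{o(R)}$, while a departure from the law $\nu$ has probability at most $e^{-cR}$. This comparison is in the spirit of the relative entropy method \cite{Yau}.

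Below, $C$ and $c$ are positive constants independent of $R$, and $R$ is large. Label the points so that the signs $\epsilon_j$ are fixed. Let $\mathsf P_0$ and $\mathsf E_0$ refer to independent $q_j$ with density $w=me^{-W}$, where $m=1/(2R+2\ell)$. By (\ref{limit}), $\alpha Nm\to\rho$ and $\alpha N\sim2\rho R$. Let $r_j$ be the distance from $q_j$ to the nearest other point, of either sign.

(a) \emph{Spacings.} For every $a>0$,
\begin{equation}\label{spacing}
\mathsf E_0\prod_j(1+a/r_j)^{1/4}\le\big(1+C\sqrt{a/\alpha}\,\big)^N .
\end{equation}
Indeed, let $g_i$ be the gaps between consecutive points. Each gap serves as $r_j$ at most twice, so the product is at most $\prod_i(1+\sqrt{a/g_i})$. The integrals $\tilde g_i\le mg_i$ of $w$ over the gaps are spacings of $N$ uniform points on $[0,1]$. For any $k$ distinct spacings, Dirichlet's integral gives
\[
\mathsf E_0\prod\tilde g_i^{-1/2}=\frac{\pi^{k/2}\,\Gamma(N+1)}{\Gamma(N+1-k/2)}\le[\pi(N+1)]^{k/2}.
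\]
Expanding the product and using $Nm\le C/\alpha$ proves (\ref{spacing}).

(b) \emph{Comparison with independent points.} We claim that
\begin{equation}\label{energy}
\mathsf E_0\,e^{-2\alpha(U-\mathsf E_0U)}\le e^{o(N)} .
\end{equation}
The proof is a stability estimate of Onsager's type \cite{Onsager}. Since $G''(\tau)=2\cosh\tau/\sinh^2\tau>0$, we have
\[
G(q)=\int_0^\infty(\tau-|q|)_+\,G''(\tau)\,d\tau .
\]
Split the integral at $\tau=\alpha$ into $G_0$ (small $\tau$) and $G_1$, and split $U=U_0+U_1$ accordingly. Both kernels are nonnegative. The kernel $G_1$ is positive definite, being a mixture of triangle functions. As $G''(\tau)\le4/\tau^2$ for $\tau\le1$,
\[
\|G_0\|_1\le4\alpha,\qquad \|G_1\|_1\le C,\qquad G_1(0)\le C\ln(1/\alpha).
\]

Let $n$ be the number of points in the interval $[\zeta,\zeta+\tau]$, and let $S$ be the sum of their signs. Then
\[
U_0=\frac12\int_0^\alpha G''(\tau)\int_{\mathbb R}(S^2-n)\,d\zeta\,d\tau .
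\]
The quantity $S^2-n$ vanishes for $n\le1$ and is always at least $-n$. The point $q_j$ can share the interval with another point only if $r_j\le\tau$, and then only for a set of $\zeta$ of length at most $\tau$. Therefore $U_0\ge-2\sum_j\ln(1+\alpha/r_j)$. For $32\alpha\le1$, Jensen's inequality and (\ref{spacing}) with $a=\alpha$ give $\mathsf E_0e^{-4\alpha U_0}\le C^{32\alpha N}$. Also $|\mathsf E_0U_0|\le N^2m\|G_0\|_1\le CN$. Hence
\begin{equation}\label{U0}
\mathsf E_0\,e^{-4\alpha(U_0-\mathsf E_0U_0)}\le e^{o(N)} .
\end{equation}

For $U_1$ put $\Sigma=N_+-N_-$, $v=G_1*w$ and $\bar v=\int vw\,dq$. The $G_1$-energy of the signed measure $\sum_j\epsilon_j\delta_{q_j}-\Sigma w\,dq$ is nonnegative, and $2\mathsf E_0U_1=(\Sigma^2-N)\bar v\le\Sigma^2\bar v$. These two facts give
\[
\alpha(U_1-\mathsf E_0U_1)\ge\sum_jZ_j-\tfrac12\alpha NG_1(0),\qquad Z_j=\alpha\Sigma\,\epsilon_j\,[v(q_j)-\bar v].
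\]
The $Z_j$ are independent, centered, and bounded by $\alpha Nm\|G_1\|_1\le C$. Their variances tend to zero, because $v/m=\|G_1\|_1+o(1)$ on the set $|q|\le R-\sqrt R$, whose probability tends to one. Thus $\mathsf E_0e^{-4Z_j}=1+o(1)$. Since $\alpha G_1(0)\to0$, the bound (\ref{U0}) holds for $U_1$ as well. The Cauchy--Schwarz inequality now gives (\ref{energy}). In particular, $\mu$ is normalizable.

By Jensen's inequality, $\mathsf E_0e^{-\alpha(U-\mathsf E_0U)}\ge1$. Combining this with (\ref{factor}), (\ref{energy}) and the Cauchy--Schwarz inequality, we obtain for every event $B$ that depends only on the $q_j$
\begin{equation}\label{transfer}
\mu(B)\le e^{o(N)}\,\mathsf P_0(B)^{1/2}.
\end{equation}

(c) \emph{The cost of the cutoff.} We claim that
\begin{equation}\label{cutoff}
\mu(\|L\|\le K)\ge e^{-o(R)} .
\end{equation}
Put $\hat r_j=\min(r_j,1)$ and suppose that $p_j\le c_0K\hat r_j^2$ for all $j$. For $j\ne k$ we have $\hat r_j\le|q_j-q_k|$, so (\ref{L}) gives
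\[
|L_{jk}|\le Cc_0K\,\hat r_k\,e^{-|q_j-q_k|/4}.
\]
The intervals of length $\hat r_k$ centered at the $q_k$ do not overlap. Hence all absolute row and column sums of $L$ are at most $Cc_0K$, and $\|L\|\le K$ for a small absolute constant $c_0$.

A gamma variable $p_j$ has the law of $V^{1/\alpha}g/\beta$, where $V$ is uniform on $[0,1]$ and $g$ is an independent gamma variable of shape $1+\alpha$ and mean at most 2. By Jensen's inequality,
\[
\mu(p_j\le\tau)=\mathsf E\min(1,\beta\tau/g)^\alpha\ge\mathsf E\,(1+g/\beta\tau)^{-\alpha}\ge(1+2/\beta\tau)^{-\alpha}.
\]
Set $a^2=2/(\beta c_0K)$. It follows that
\[
\mu\big(\|L\|\le K\mid q\big)\ge\prod_j\big[(1+a)(1+a/r_j)\big]^{-2\alpha}.
\]
By (\ref{limit}), $a/\alpha\to0$. For any fixed $\eta>0$, Markov's inequality with (\ref{spacing}) and (\ref{transfer}) shows that $\sum_j\ln(1+a/r_j)\le\eta N$ with $\mu$-probability tending to one. Hence $\mu(\|L\|\le K)\ge\frac12e^{-2\alpha N(\eta+a)}$. As $\alpha N=O(R)$ and $\eta$ is arbitrary, (\ref{cutoff}) follows.

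(d) \emph{Evolution.} Suppose $\|L\|\le K$ and put $D=K|x|+K^3|t|$. By statement 2, $X(x,t)$ is similar to $e^{-xL+tL^3}\diag(s_j)$. The exponential and its inverse have norms at most $e^D$. So the ordered singular values $\sigma_j$ of this product satisfy $|\ln\sigma_j-q_j|\le D$, with the $q_j$ ordered in the same way.

Weyl's theorem states that the logarithms of the moduli of the eigenvalues of an invertible matrix are majorized by the logarithms of its singular values \cite{Bhatia}. The function $W$ is convex, with Lipschitz constant $1/\ell$. Therefore
\[
\sum_jW\big(q_j(x,t)\big)\le\sum_jW(\ln\sigma_j)\le\sum_jW(q_j)+\frac{ND}\ell .
\]
Every other factor in (\ref{mu}) is invariant under the shift to $(x,t)$. Let $\mu_{x,t}$ be the image of the conditioned measure under this shift. Since $ND/\ell=O(RD/\alpha\ell)=o(R)$, the bound (\ref{cutoff}) gives
\begin{equation}\label{evolve}
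\mu_{x,t}\le\frac{e^{ND/\ell}}{\mu(\|L\|\le K)}\,\mu\le e^{o(R)}\mu .
\end{equation}

(e) \emph{Concentration.} Fix a real $\xi$ and put
\[
Y=\frac1{2R}\int_{-R}^R\exp\Big[i\xi\sum_j\epsilon_jp_j\sech(q_j-y)\Big]dy .
\]
By (\ref{super}), the characteristic function of $u(x,t)$ is the mean of $Y$ under $\mu_{x,t}$. Define
\begin{equation}\label{Psi}
\Psi(z)=-\sum_\pm\rho_\pm\int_{\mathbb R}\ln\Big(1\mp\frac z\beta\sech q\Big)dq .
\end{equation}
We show that for every $\eta>0$ there is $c>0$ with
\begin{equation}\label{LD}
\mu\big(|Y-e^{\Psi(i\xi)}|>4\eta\big)\le e^{-cR}.
\end{equation}
We use McDiarmid's inequality \cite{McDiarmid}: if changing one of $n$ independent arguments changes a real function by at most $\theta$, then the function deviates from its mean by more than $\eta$ with probability at most $2e^{-2\eta^2/n\theta^2}$.

Let $Y_J$ and $\Psi_J$ denote $Y$ and $\Psi(i\xi)$ with $\sech$ replaced by zero outside $[-J,J]$. Then $|Y-Y_J|\le2|\xi|e^{-J}A/R$. By (\ref{factor}), $A$ is a gamma variable of shape $\alpha N\sim2\rho R$, so $A\le4\rho R/\beta$ except with probability $e^{-cR}$. Fix $J$ so large that $|Y-Y_J|\le\eta$ on this event and $|e^{\Psi_J}-e^{\Psi(i\xi)}|\le\eta$.

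Given the $q_j$, group the $p_j$ according to the unit interval that contains $q_j$. The groups are independent, $O(R)$ of them affect $Y_J$, and each changes it by at most $(2J+1)/R$. McDiarmid's inequality, applied to the real and imaginary parts, gives $|Y_J-\mathsf E(Y_J|q)|\le\eta$ except with probability $e^{-cR}$.

The gamma integrals are explicit:
\[
\mathsf E(Y_J|q)=\frac1{2R}\int_{-R}^Re^{F(y)}dy,\qquad F(y)=\alpha\sum_j\psi_{\epsilon_j}(q_j-y),
\]
where $\psi_\pm(q)=-\ln(1\mp i\xi\beta^{-1}\sech q)$ for $|q|\le J$ and $\psi_\pm(q)=0$ otherwise. Both $F$ and $\Psi_J$ have nonpositive real parts. Hence
\[
|\mathsf E(Y_J|q)-e^{\Psi_J}|\le\Delta:=\frac1{2R}\int_{-R}^R|F(y)-\Psi_J|\,dy .
\]
Under $\mathsf P_0$ the mean of $F(y)$ is bounded, and it tends to $\Psi_J$ uniformly for $|y|\le R-J$. The variance of $F(y)$ is $O(\alpha^2Nm)=O(\alpha)$. Thus $\mathsf E_0\Delta\to0$. Moving one point changes $\Delta$ by $O(\alpha/R)=O(1/N)$, so $\mathsf P_0(\Delta>\eta)\le e^{-cN}$. By (\ref{transfer}) a bound of the same form holds for $\mu$. As $N\gg R$, this proves (\ref{LD}).

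By (\ref{evolve}), a bound of the form (\ref{LD}) holds for $\mu_{x,t}$ too. Since $|Y|\le1$, the characteristic function of $u(x,t)$ tends to $e^{\Psi(i\xi)}$. L\'evy's continuity theorem gives weak convergence.

(f) \emph{Evaluation of the law.} For $|\phi|<\pi/2$,
\[
-\frac d{d\phi}\int_{\mathbb R}\ln(1-\sin\phi\,\sech q)\,dq=\int_{\mathbb R}\frac{\cos\phi\;dq}{\cosh q-\sin\phi}=\pi+2\phi .
\]
Integrating from $\phi=0$ and putting $z=\pm\beta\sin\phi$ shows that $e^{\Psi(z)}=M(z)$ for $-\beta<z<\beta$. The identity extends to $|\mathrm{Re}\,z|<\beta$ by analyticity. For the Poisson sum (\ref{free}), Campbell's formula and the substitution $q=ax$ give the logarithm of the generating function as
\[
\sum_\pm\rho_\pm\int_{\mathbb R}dq\int_0^\infty\big(e^{\pm za\sech q}-1\big)e^{-\beta a}\,\frac{da}a .
\]
By Frullani's integral this equals (\ref{Psi}). Statement 3 is proved.

The function $M$ is analytic in the plane cut along the real rays $|z|\ge\beta$. It decays there faster than any power of $|z|$, because $\mathrm{Re}\arcsin(z/\beta)$ is bounded while $|\mathrm{Im}\arcsin(z/\beta)|\sim\ln|z|$. Laplace inversion gives
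\[
\nu(u>h)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=\beta/2}e^{-zh}M(z)\,\frac{dz}z
=\frac1\pi\int_\beta^\infty e^{-zh}\,\mathrm{Im}\,M(z+i0)\,\frac{dz}z ,
\]
where for $h\ge0$ the contour has been folded around the right cut. On the upper side of that cut, $z=\beta\cosh\tau$ and $\arcsin(z/\beta)=\pi/2+i\tau$. Therefore
\[
\ln M(z+i0)=\frac{\pi^2}4(3\rho_+-\rho_-)-\rho\tau^2+2\pi i\rho_+\tau ,
\]
which gives (\ref{exceed}). For large $h$ the integral is dominated by small $\tau$, where $\tanh\tau\,\sin(2\pi\rho_+\tau)\sim2\pi\rho_+\tau^2$. Laplace's method and $\int_0^\infty\tau^2e^{-\beta h\tau^2/2}d\tau=\sqrt{\pi/2}\,(\beta h)^{-3/2}$ give (\ref{tail}). Statement 4 is proved.

\emph{Conclusion.}
The addition of heights in an optimal collision \cite{SP} has a statistical counterpart. In the thermal mKdV gas, solitons of both polarities and breathers collide in all multiplicities, yet the one-point law of the field is exactly that of a linear superposition of independent solitons. This gives the probability of a wave of any height, at any density and with explicit dependence on the polarities.

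The result has definite limits. It concerns the three-parameter family $(\beta,\rho_+,\rho_-)$ of thermal gases, in which breathers are present in their equilibrium proportion and the partial heights are unbounded. It does not cover a gas with an arbitrarily prescribed spectrum, since the factorization (\ref{factor}) relies on the Gibbs exponent being linear in $A$. The tail (\ref{tail}) refers to the limit $R\to\infty$ taken before $h\to\infty$. Finally, only the one-point law is determined; correlations and the lifetime of rogue events in this gas remain to be found.

\end{document}
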